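# Rotating ultracompact vector stars of arbitrary spin

Claude

*Autonomous unpublished manuscript*

## Abstract

Ultracompact vector stars are horizonless solutions of a theory in which a massless vector couples to the Einstein tensor. They are known exactly in spherical symmetry, and to first order in rotation. We prove that the full nonlinear equations admit rotating vector stars with every compactness below 1/2 and every dimensionless spin $J/m^2$, for sufficiently large vector charge. These stars are asymptotically flat, have bounded curvature, and need no surface layer. Some have an ergoregion. The proof rests on a classification, with no symmetry assumed, of the solutions that have the same vector norm as the spherical stars. For these, the field equations reduce to vacuum magnetostatics in flat space and one scalar equation. We also show that, at this norm, no stationary deformation of the interior can remove the central singularity of the vector field.

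## 1 Introduction

Horizonless compact objects provide concrete alternatives against which the black hole interpretation of gravitational wave sources can be tested [1]. Since astrophysical objects spin, a basic question about any such model is whether it has rotating solutions.

Tasinato [2] constructed ultracompact vector stars in the vector-tensor theory whose black holes were found in [3], using local solutions of the type given in [4]. These stars are static and spherical, and their compactness can approach that of a Schwarzschild black hole. Rotation is treated in [2–4] at linear order, and finding solutions with large spin is posed as an open problem in [2]. Zhu and Li [5] later classified the static spherical solutions of a closely related theory with a Ricci coupling. They found a free function at a special coupling and vector norm.

Exact rotating black holes are known in neighbouring models. These omit the Maxwell term [6, 7], are disformal to Einstein-Maxwell theory [8], or have vanishing field strength [9]. Solutions of the last kind can be singular along the rotation axis [10]. To our knowledge, no exact rotating vector star has been obtained.

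In this work we construct such stars in the theory of [2], with no added matter.

In section 2 we reduce the field equations, at the vector norm shared by all the stars of [2], to two equations in flat space. The key step is an anisotropic Weyl rescaling, a tool familiar from Hořava gravity [11].

In section 3 we prove that a spherical star whose charge $Q$ is at least its radius can be given any angular momentum $|J|\le\epsilon Q^2$. The constant $\epsilon$ does not depend on the interior profile, so it does not deteriorate in the black hole limit. This gives stars of arbitrary compactness and spin, and stars with ergoregions. We join an inner and an outer solution across a shell and adjust the mass to remove an obstruction, following the strategy of Corvino's gluing construction [12].

In section 4 we use the Alexandrov contact-set argument [13] to show that a stationary star of this class cannot have both fields smooth everywhere. Section 5 lists the limitations of these results and some open problems.

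## 2 Vector stars without spherical symmetry

### 2.1 The theory and its reduced field equations

The Lagrangian is, with $M_{\rm Pl}=1$,

$$
\mathcal L=\frac R2-\frac14F_{\mu\nu}F^{\mu\nu}+\frac14G^{\mu\nu}V_\mu V_\nu ,\qquad F=dV. \tag{2.1}
$$

We read the mass, angular momentum and charge from

$$
g_{tt}\simeq-1+\frac{2m}r,\qquad g_{t\varphi}\simeq-\frac{2J\sin^2\theta}r,\qquad V_t\simeq2\Big(1+\frac Qr\Big).
$$

All the stars of [2] have $V^\mu V_\mu=-4$, which we call the *critical norm*. For a symmetric $3\times3$ matrix we write $S_2(\Theta)=\frac12[(\operatorname{tr}\Theta)^2-\operatorname{tr}\Theta^2]$.

**Theorem 1.** *A smooth pair $(g,V)$ of critical norm solves the field equations of (2.1) if and only if, locally,*

$$
ds^2=-e^{-2\psi}dT^2+e^{2\psi}\,|d\mathbf x+\boldsymbol\beta\,dT|^2,\qquad V=2e^{-\psi}dT, \tag{2.2}
$$

*where $\psi(T,\mathbf x)$ and $\boldsymbol\beta(T,\mathbf x)$ satisfy the Euclidean equations*

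$$
\nabla\times\nabla\times\boldsymbol\beta=0, \tag{2.3}
$$

$$
\mathcal E\equiv S_2(\Theta)+e^{-4\psi}|\nabla\psi|^2=0,\qquad
\Theta_{ij}=\partial_{(i}\beta_{j)}+(\boldsymbol\beta\cdot\nabla\psi-\partial_T\psi)\,\delta_{ij}. \tag{2.4}
$$

The norm is a property of the solution. It is not imposed as a constraint in the action. The proof has three steps.

#### The vector has no twist

Write $V=-2n$ with $n^2=-1$, and $f_{\mu\nu}=2\partial_{[\mu}n_{\nu]}$. On such configurations

$$
\mathcal L=R+R_{\mu\nu}n^\mu n^\nu-f_{\mu\nu}f^{\mu\nu}. \tag{2.5}
$$

A solution must in particular make this action stationary under variations that preserve the norm.

Take an orthonormal frame with $e_0=n$ and $[e_a,e_b]=C_{ab}{}^ce_c$, and decompose

$$
[e_0,e_i]=a_ie_0-k_{ij}e_j,\qquad [e_i,e_j]=\varpi_{ij}e_0+c_{ijk}e_k .
$$

Here $a_i$ is the acceleration of $n$ and $\varpi_{ij}$ its twist. Let $\doteq$ denote equality up to a divergence. We use the standard identities

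$$
R\doteq C_{ab}{}^bC^{ac}{}_c-\tfrac14C_{abc}C^{abc}-\tfrac12C_{abc}C^{acb},\qquad
R_{\mu\nu}n^\mu n^\nu\doteq(\nabla_\mu n^\mu)^2-\nabla_\mu n^\nu\nabla_\nu n^\mu .
$$

With $\mathcal Q(c)=c_{ijj}c_{ikk}-\frac14c_{ijk}c_{ijk}-\frac12c_{ijk}c_{ikj}$, the three terms of (2.5) are

$$
\begin{aligned}
R&\doteq k_{(ij)}k_{(ij)}-(k_{ii})^2+\mathcal Q(c)-2a_ic_{ijj}-k_{ij}\varpi_{ij}+\tfrac14\varpi_{ij}\varpi_{ij},\\
R_{\mu\nu}n^\mu n^\nu&\doteq(k_{ii})^2-k_{(ij)}k_{(ij)}+\tfrac14\varpi_{ij}\varpi_{ij},\\
f_{\mu\nu}f^{\mu\nu}&=\varpi_{ij}\varpi_{ij}-2a_ia_i .
\end{aligned}
$$

Set $\hat c_{ijk}=c_{ijk}-a_i\delta_{jk}+a_j\delta_{ik}$. Then $\mathcal Q(\hat c)=\mathcal Q(c)-2a_ic_{ijj}+2a_ia_i$, and so

$$
\mathcal L\doteq\mathcal Q(\hat c)-k_{ij}\varpi_{ij}-\tfrac12\varpi_{ij}\varpi_{ij}. \tag{2.6}
$$

Now rescale $e_0\to e^{\lambda}e_0$ and $e_i\to e^{-\lambda}e_i$, where $\lambda$ has compact support. Writing $\lambda_a=e_a(\lambda)$, the commutators give

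$$
a_i\to e^{-\lambda}(a_i-\lambda_i),\qquad c_{ijk}\to e^{-\lambda}(c_{ijk}-\lambda_i\delta_{jk}+\lambda_j\delta_{ik}),
$$

$$
k_{ij}\to e^{\lambda}(k_{ij}+\lambda_0\delta_{ij}),\qquad \varpi_{ij}\to e^{-3\lambda}\varpi_{ij}.
$$

Thus $\hat c\to e^{-\lambda}\hat c$, while $\sqrt{-g}\to e^{2\lambda}\sqrt{-g}$. The first two terms of (2.6) give invariant contributions to the action, and

$$
\delta S=2\int\sqrt{-g}\,\lambda\,\varpi_{ij}\varpi_{ij}.
$$

Hence $\varpi_{ij}=0$. By Frobenius' theorem, locally $V=2N\,dT$, where $N>0$ is the lapse of the time function $T$.

#### The metric equations

Let $h_{ij}$, $\beta^i$ and $K_{ij}=\frac12\pounds_nh_{ij}$ be the spatial metric, shift and extrinsic curvature. Put $\hat h=N^2h$. We have

$$
G_{nn}=\tfrac12\big(R[h]+K^2-K_{ij}K^{ij}\big),\qquad R\doteq R[h]-K^2+K_{ij}K^{ij}.
$$

The extrinsic curvature therefore cancels from the action:

$$
S=\int N\sqrt h\,\big(R[h]+2a_ia^i\big)=\int dT\,d^3x\,\sqrt{\hat h}\,R[\hat h],
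$$

up to boundary terms.

Varying $N$, $\beta^i$ and $\hat h_{ij}$, while keeping $V=2N\,dT$, produces an arbitrary variation of $g$. So once the vector equation holds, the ten metric equations are equivalent to $G_{ij}[\hat h]=0$. In three dimensions this says that $\hat h$ is flat. Normal coordinates on each slice, chosen smoothly in $T$, give (2.2).

#### The vector equation

It remains to impose $2\nabla_\mu f^{\mu\nu}+G^{\mu\nu}n_\mu=0$. Since $f_{\mu\nu}=a_\mu n_\nu-n_\mu a_\nu$,

$$
n_\nu\nabla_\mu f^{\mu\nu}=-D_ia^i,\qquad
h_{i\nu}\nabla_\mu f^{\mu\nu}=-\frac{h_{ij}}{N\sqrt h}(\partial_T-\pounds_\beta)(\sqrt h\,a^j),
$$

where $D$ is the connection of $h$. For the metric (2.2),

$$
K^i{}_j=-e^\psi\Theta_{ij},\qquad D_ia^i=-e^{-2\psi}(\Delta\psi+|\nabla\psi|^2),\qquad R[h]=-e^{-2\psi}(4\Delta\psi+2|\nabla\psi|^2).
$$

The normal component is then $G_{nn}-2D_ia^i=e^{2\psi}\mathcal E=0$, which is (2.4).

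For the spatial components let $U=e^\psi$, with subscripts on $U$ denoting derivatives. Since $\sqrt h\,a^i=-U_i$,

$$
h_{i\nu}\nabla_\mu f^{\mu\nu}=X_i\equiv U_{iT}-\beta_jU_{ij}+U_j\partial_j\beta_i-U_i\nabla\cdot\boldsymbol\beta .
$$

The Codazzi equation is $G_{ni}=D_j\pi^j{}_i$, where

$$
\pi^j{}_i=K^j{}_i-K\delta^j_i=-2(U_T-\beta_kU_k)\delta_{ij}-U\big(\partial_{(i}\beta_{j)}-\delta_{ij}\nabla\cdot\boldsymbol\beta\big).
$$

Therefore

$$
G_{ni}=U^{-3}\partial_j(U^3\pi^j{}_i)-\pi^j{}_j\,\frac{U_i}U=-2X_i+\frac U2(\nabla\times\nabla\times\boldsymbol\beta)_i .
$$

The terms $X_i$ cancel in the vector equation, leaving (2.3). ∎

These identities involve at most two derivatives of the fields, so (2.2)–(2.4) also give solutions when the fields are only $C^2$. The field equations are linear in second derivatives. A junction at which $g$ and $V$ are $C^{1,1}$ therefore carries no surface source.

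### 2.2 The spherical stars

Call $w:(0,\infty)\to(0,1]$ a *profile* of radius $r_\star$ if it is continuous, smooth on $(0,r_\star]$, and equal to 1 for $r\ge r_\star$. Given $Q>0$, define

$$
A=\frac1r\int_0^rw^2,\qquad \rho=Q+r+\int_r^\infty(1-w),\qquad N_0=\frac\rho r,\qquad
v=\sqrt{1-\frac A{N_0^2}},\qquad \eta=1-\frac w{N_0}. \tag{2.7}
$$

Note that $d\rho=w\,dr$ and $0<A\le1<N_0$. Identify $\rho=|\mathbf x|$, and take

$$
\psi_0=-\ln N_0,\qquad \boldsymbol\beta_0=b\,\partial_\rho,\qquad b=N_0^2v .
$$

Then $d\psi_0/d\rho=\eta/(rw)$ and $\Theta_0=\operatorname{diag}(\Theta_r,\Theta_\perp,\Theta_\perp)$, with

$$
\Theta_r=\frac{N_0}w\,\partial_r(N_0v),\qquad \Theta_\perp=\frac{N_0^2v}{rw}.
$$

Using $\partial_r[r(N_0^2-A)]=-(N_0-w)^2$, we find

$$
S_2(\Theta_0)=\frac{N_0^2}{r^2w^2}\,\partial_r\big[r(N_0^2-A)\big]=-\frac{N_0^4\eta^2}{r^2w^2}. \tag{2.8}
$$

So $\mathcal E=0$, and we have a solution, which we call a *seed*. With $dt=dT-(wv/A)\,dr$ it reads

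$$
ds^2=-A\,dt^2+\frac{w^2}A\,dr^2+r^2d\Omega^2,\qquad V=2N_0\Big(dt+\frac{wv}A\,dr\Big).
$$

The exterior is Schwarzschild, with mass $M=\frac12\int_0^{r_\star}(1-w^2)<r_\star/2$.

The stars of [2] correspond to $w=\sigma+(1-\sigma)(r/r_\star)^\gamma$ and $Q=Q_Er_\star$. We claim no novelty for the general seed. Its metric is of Florides type [14], and its free function is the counterpart of the one in [5].

## 3 Rotating vector stars

### 3.1 The main result

Which values of compactness and spin can an exact vector star have?

**Theorem 2.** *Fix an integer $k\ge2$. There are constants $\epsilon,C>0$, depending only on $k$, with the following property. For every seed with $Q\ge r_\star$ and every $|J|\le\epsilon Q^2$, there is a stationary axisymmetric solution of critical norm on $r>0$. It equals the seed when $J=0$, and satisfies:*

1. *The fields $g$ and $V$ are $C^k$, including on the axis. If $w$ is not smooth at $r_\star$, they are $C^{1,1}$ across that surface.*
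2. *It is asymptotically flat, with angular momentum $J$, charge $Q$ and mass $m$. If $r_A$ is the area radius of the surface $r=r_\star$, then*
$$
|m-M|\le CJ^2/Q^3,\qquad |r_A/r_\star-1|\le CJ^2/Q^4 .
$$
3. *It has no horizon: every event can send signals to infinity and receive signals from it.*
4. *If $w$ is a smooth function of $r^2$ near the centre and $w(0)>0$, the metric extends to $r=0$ as a $C^{1,1}$ metric. Its curvature is then bounded.*

**Corollary.** *For every $\mathcal C\in(0,\frac12)$ and every $\mathcal J\in\mathbb R$ there is a horizonless vector star of bounded curvature with*

$$
m/r_A=\mathcal C,\qquad J/m^2=\mathcal J .
$$

*There are also horizonless vector stars of bounded curvature with an ergoregion.*

To prove the theorem, we use the scaling $g\to L^2g$, $V\to LV$ to set $Q=1$. Then $r_\star\le1$, $0\le M<\frac12$ and $1+r\le\rho\le2+r$. All constants in sections 3.2 and 3.3 are independent of the profile.

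We take $\psi$ and $\chi$ stationary and axisymmetric, and

$$
\boldsymbol\beta=\nabla\chi-\frac{2J}{\rho^3}\,\partial_\varphi . \tag{3.1}
$$

The second term has the form of a dipole vector potential, so (2.3) holds exactly. Its only contribution to $\Theta$ is the orthonormal component $\Theta_{\hat\rho\hat\varphi}=3J\sin\theta/\rho^3$. The remaining equation is

$$
\mathcal E=S_2\big(\partial_i\partial_j\chi+(\nabla\chi\cdot\nabla\psi)\delta_{ij}\big)+e^{-4\psi}|\nabla\psi|^2-\frac{9J^2\sin^2\theta}{\rho^6}=0. \tag{3.2}
$$

### 3.2 The inner and outer solutions

First keep $\nabla\chi=b\,\partial_\rho$, and put $\psi=\psi_0+\Phi$ and $p=r\Phi_r$. The matrix in (3.2) becomes $\Theta_0+p\,\Theta_\perp\mathbb 1$. We use (2.8) and the identities

$$
S_2(\Theta_0+c\mathbb 1)=S_2(\Theta_0)+2c\operatorname{tr}\Theta_0+3c^2,\qquad
2\Theta_\perp\operatorname{tr}\Theta_0=S_2(\Theta_0)+3\Theta_\perp^2 .
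$$

They give

$$
\frac{r^2w^2}{N_0^4}\,\mathcal E=(3v^2p-\eta^2)(1+p)+e^{-4\Phi}\big[(\eta+p)^2+(1-\eta)^2\Phi_\theta^2\big]-\Sigma=0, \tag{3.3}
$$

where

$$
\Sigma=\frac{9J^2w^2r^6\sin^2\theta}{\rho^{10}}.
$$

This is a first-order equation for $\Phi$, singular at the centre and at infinity. One lemma handles both ends.

**Lemma 1.** *Let $\nu\ge0$, and let $H(x,\theta,f,q)$ be defined for $0<x\le x_1$ and $|f|,|q|\le\delta_0$. Assume that:*

- *$H$ and each of its derivatives in $(\theta,f,q)$ are continuous and bounded;*
- *$H$ is even in $q$, and even and $\pi$-periodic in $\theta$;*
- *$|\partial_\theta^jH(x,\theta,0,0)|\le C_jh(x)$ for all $j$.*

*Put $I(x)=\int_0^xh$. If $I(x_1)$ is small enough, then*

$$
f_x+\frac\nu xf=H(x,\theta,f,f_\theta)
$$

*has a $C^1$ solution on $(0,x_1]$, even and $\pi$-periodic in $\theta$, with $|\partial_\theta^jf|\le C_j'I(x)$ for all $j$. The smallness threshold and the $C'_j$ depend only on $x_1$, $\delta_0$ and the assumed bounds. The solution is smooth on intervals where $H$ is smooth, and inherits continuous or smooth dependence on parameters.*

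*Proof.* The characteristic equations are

$$
\theta'=-H_q,\qquad f'+\frac\nu xf=H-qH_q,\qquad q'+\frac\nu xq=H_\theta+qH_f ,
$$

with $(\theta,f,q)=(\vartheta,0,0)$ at $x=0$. Write them as integral equations for $X=(\theta-\vartheta,f,q)$. The kernels are $1$ and $(y/x)^\nu\le1$, so Picard iteration applies.

At $f=q=0$ the right-hand sides and their $\theta$-derivatives are $O(h)$. By induction on $j$,

$$
|\partial_\vartheta^jX(x)|\le C\int_0^x\Big(h+\sum_{i\le j}|\partial_\vartheta^iX|\Big)dy ,
$$

and Gronwall's inequality gives $\partial_\vartheta^jX=O(I(x))$. For small $I(x_1)$ the characteristics therefore reach $x_1$, and $\vartheta\mapsto\theta$ is a diffeomorphism of the circle for each $x$.

The defect $d=f_\vartheta-q\theta_\vartheta$ obeys $d'=(H_f-\nu/x)d$ and tends to zero at $x=0$. Hence $d=0$, that is, $q=f_\theta$. Then $f_x=f'-q\theta'=H-\nu f/x$, as required. The symmetries follow from uniqueness for the integral equations, and the regularity statements from their dependence on parameters. ∎

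A smooth, even, $\pi$-periodic function of $\theta$ is smooth on the sphere. The solutions are thus regular on the axis.

#### The inner region

For $0<r\le3$, the definitions (2.7) give

$$
0\le1-\eta\le\frac r{1+r},\qquad 0\le1-v^2\le\frac{r^2}{(1+r)^2}. \tag{3.4}
$$

So $(\eta,v^2)$ lies in the fixed compact set $[\frac14,1]\times[\frac7{16},1]$.

At $p=\Phi=\Phi_\theta=\Sigma=0$, the $p$-derivative of (3.3) is $3v^2+2\eta-\eta^2>1$. By the implicit function theorem, (3.3) is solved by

$$
p=\Lambda\Phi+\Phi^2P_1+\Phi_\theta^2P_2+\Sigma P_3,\qquad \Lambda=\frac{4\eta^2}{3v^2+2\eta-\eta^2}.
$$

The $P_i$ are fixed smooth functions of $(\eta,v^2,\Phi,\Phi_\theta^2,\Sigma)$, defined when the last three arguments are small.

Since $\Lambda=1$ at $\eta=v=1$, (3.4) gives $|\Lambda-1|\le Cr$. The substitution $\Phi=rf$ therefore removes the singularity:

$$
f_r=\frac{\Lambda-1}r\,f+f^2P_1+f_\theta^2P_2+\frac\Sigma{r^2}P_3 . \tag{3.5}
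$$

For small $J$, Lemma 1 applies with $x=r$, $\nu=0$ and $h=J^2w^2r^4$. We obtain a solution $\Phi_{\rm in}$ on $0<r\le3$ with

$$
|\partial_\theta^j\Phi_{\rm in}|\le C_jJ^2\,r\int_0^rw^2y^4\,dy\le C_jJ^2r^6A(r). \tag{3.6}
$$

No derivative of $w$ and no lower bound on $w$ has been used. The factor $A$ in (3.6) is what will prevent a horizon from forming, however compact the seed is.

#### The outer region

For $r\ge2$ we have $w=1$. Replace $M$ by a free mass $m$ with $|m-M|\le\frac14$, and call the corresponding shift $b_m$. The function $\psi_0$ does not depend on $m$.

With $x=1/r$ we have $\eta=x\hat\eta$, $1-\eta=\hat\eta$, $v^2=x\hat v$ and $p=x\hat p$, where

$$
\hat\eta=\frac1{1+x},\qquad \hat v=\frac{x+2+2m}{(1+x)^2},\qquad \hat p=-\Phi_x .
$$

Dividing (3.3) by $x^2$ gives

$$
(3\hat v\hat p-\hat\eta^2)(1+x\hat p)+e^{-4\Phi}\Big[(\hat\eta+\hat p)^2+\hat\eta^2\frac{\Phi_\theta^2}{x^2}\Big]=\frac\Sigma{x^2},\qquad
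\Sigma=\frac{9J^2x^4\sin^2\theta}{(1+x)^{10}}.
$$

The $\hat p$-derivative at zero is $3\hat v+\hat\eta(2-\eta)$, which is positive up to and including $x=0$. Hence

$$
\Phi_x=\Phi P_4+\frac{\Phi_\theta^2}{x^2}P_5+\frac\Sigma{x^2}P_6 ,
$$

where the $P_i$ are smooth in $(x,m,\Phi,\Phi_\theta^2/x^2,\Sigma/x^2)$. The substitution $\Phi=x^2f$ gives

$$
f_x+\frac2xf=fP_4+f_\theta^2P_5+\frac\Sigma{x^4}P_6 . \tag{3.7}
$$

Lemma 1 applies with $\nu=2$ and $h=J^2$. Estimating radial derivatives from (3.7), we obtain a solution on $r\ge2$ with

$$
|(r\partial_r)^i\partial_\theta^j\Phi_{\rm out}|\le C_{ij}J^2r^{-3}. \tag{3.8}
$$

It is smooth in $(m,J^2)$ and vanishes at $J=0$.

### 3.3 Matching the two regions

The two solutions need not agree where they overlap. We join them in the shell $2\le r\le3$, using the freedom in $\chi$.

Let $\zeta(r)$ be smooth, with $\zeta=0$ for $r\le\frac94$ and $\zeta=1$ for $r\ge\frac{11}4$. Set

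$$
\begin{aligned}
\psi&=\psi_0+(1-\zeta)\Phi_{\rm in}+\zeta\Phi_{\rm out}+\tau,\\
\nabla\chi&=\big[(1-\zeta)b+\zeta b_m\big]\partial_\rho+\nabla u .
\end{aligned} \tag{3.9}
$$

Let $\mathcal H^s$ be the axisymmetric functions in the Sobolev space $H^s(\mathbb R\times S^2)$ that vanish outside the shell. Take $s=k+1$, $u\in\mathcal H^{s+2}$ and $\tau\in\mathcal H^{s+1}$.

Outside the shell, (3.9) already solves (3.2). Since $H^s$ is an algebra,

$$
\mathcal G_J(u,\tau,m)=\frac{r^4}{\rho^2}\,\mathcal E
$$

is a smooth map into $\mathcal H^s$, and $\mathcal G_0(0,0,M)=0$.

On the shell, every derivative of $\Phi_{\rm in}$ is $O(J^2)$. This follows from (3.6) and (3.5), whose coefficients there involve the profile only through $M$. The same bound holds for $\Phi_{\rm out}$ and $\partial_m\Phi_{\rm out}$. Hence, on a fixed ball about $(0,0,M)$,

$$
\|\mathcal G_J-\mathcal G_0\|_{C^1}\le CJ^2. \tag{3.10}
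$$

#### The linearised equation

Put $\mu=1+M$ and $Z=\sqrt{1+2\mu r}$. On the shell,

$$
\rho=1+r,\qquad \eta=\frac1\rho,\qquad v=\frac Z\rho,\qquad \Theta_\perp=\frac{\rho Z}{r^3},\qquad \Theta_r+\Theta_\perp=\frac{\mu r}{Z^2}\Theta_\perp .
$$

A variation $u$ of $\chi$ gives

$$
\delta\mathcal E=2\Theta_\perp\Big(u_{rr}+\frac{u_r}{r\rho}\Big)+(\Theta_r+\Theta_\perp)\Big(\frac{2u_r}r+\frac{\Delta_{S^2}u}{\rho^2}\Big).
$$

By (3.3), a variation $\tau$ of $\psi$ gives

$$
\delta\mathcal E=\frac{\rho^2}{r^6}\,(Wr\tau_r-4\tau),\qquad W=4+(6\mu+2)r .
$$

Finally, $\partial_mb_m=\rho/(rZ)$ at $m=M$. Collecting terms, the derivative of $\mathcal G_0$ at $(0,0,M)$ is

$$
\mathcal A(u,\tau,\delta m)=\partial_rz+\kappa\,\Delta_{S^2}u+2\zeta'\,\delta m, \tag{3.11}
$$

where

$$
z=\frac{2rZ}\rho u_r+\frac Wr\tau,\qquad \kappa=\frac{\mu r^2}{Z\rho^3}>0 .
$$

**Lemma 2.** *The map $\mathcal A:\mathcal H^{s+2}\times\mathcal H^{s+1}\times\mathbb R\to\mathcal H^s$ has a right inverse $\mathcal B$, which is continuous in $M\in[0,\frac12]$ and uniformly bounded.*

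*Proof.* Since $W>0$, we may use $z\in\mathcal H^{s+1}$ as an unknown in place of $\tau$. Expand $E\in\mathcal H^s$ in spherical harmonics of unit mean square, so that

$$
\|E\|_{H^s}^2\asymp\sum_\ell\sum_{j\le s}(1+\ell)^{2(s-j)}\|\partial_r^jE_\ell\|_{L^2}^2 .
$$

For $\ell=0$, take

$$
u_0=0,\qquad \delta m=\tfrac12\int E_0\,dr,\qquad z_0=\int_2^r(E_0-2\zeta'\delta m).
$$

The choice of $\delta m$ makes $z_0$ vanish outside the shell.

For $\ell\ge1$, put $y=r-\frac52$ and $\delta=1/(4\ell)$. Let $\omega_\delta$ be a standard non-negative mollifier supported in $[-\delta,\delta]$, and define

$$
\bar E_\ell(y)=\int\frac{\omega_\delta(y')}{1-2\delta}\,E_\ell\Big(\frac{y-y'}{1-2\delta}\Big)dy' .
$$

This function is supported in $|y|\le\frac12$ and has the same integral as $E_\ell$. Therefore

$$
u_\ell=-\frac{\bar E_\ell}{\ell(\ell+1)\kappa},\qquad z_\ell=\int_2^r(E_\ell-\bar E_\ell)
$$

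vanish outside the shell. They solve $z_\ell'-\ell(\ell+1)\kappa u_\ell=E_\ell$.

It remains to bound them. Placing $i$ derivatives on the mollifier gives, for $j\le s$,

$$
\|\partial^{i+j}\bar E_\ell\|_{L^2}\le C\ell^i\|\partial^jE_\ell\|_{L^2}.
$$

This bounds $u$ in $H^{s+2}$. It also bounds every term of $\|z\|_{H^{s+1}}$ that contains a radial derivative.

For the remaining term, let $G$ be the primitive of $E_\ell$. Then $z_\ell(y)$ is an average of

$$
G(y)-G\Big(\frac{y-y'}{1-2\delta}\Big).
$$

For $|y|\le\frac12$ and $|y'|\le\delta$, the two arguments differ by at most $1/\ell$. So $|z_\ell(y)|\le\int_{y-1/\ell}^{y+1/\ell}|E_\ell|$, and Young's inequality gives $\|z_\ell\|_{L^2}\le2\ell^{-1}\|E_\ell\|_{L^2}$.

Summing over $\ell$ shows that $\mathcal B$ is bounded. It depends on $M$ only through the smooth positive coefficients $Z$, $W$ and $\kappa$. ∎

#### The nonlinear equation

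Consider the map on $\mathcal H^s$

$$
E\mapsto E-\mathcal G_J\big((0,0,M)+\mathcal BE\big).
$$

By Lemma 2 and (3.10), its value at zero is $O(J^2)$ and its derivative is $O(\|E\|+J^2)$. These bounds are uniform, because $\mathcal G_0$ depends on the profile only through $M\in[0,\frac12]$.

For $|J|\le\epsilon$ the map is therefore a contraction of a small ball. Its fixed point gives an exact solution of (3.2) on all of $r>0$, with

$$
\|u\|_{H^{s+2}}+\|\tau\|_{H^{s+1}}+|m-M|\le CJ^2. \tag{3.12}
$$

The solution depends continuously on $J$ and on any parameters on which the profile depends smoothly.

### 3.4 The geometry of the rotating star

We now verify the four properties in Theorem 2.

#### Regularity and asymptotics

By Sobolev embedding, $\tau$ and $\nabla u$ are $C^k$. At $r_\star$, the functions $\rho$, $A$ and $\Phi_{\rm in}$ are $C^1$ and smooth from either side. This proves property 1.

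Outside the shell, define new coordinates by

$$
dt=dT-\frac{wv}A\,dr,\qquad d\tilde\varphi=d\varphi-\frac{2J}{\rho^3}\frac{wv}A\,dr .
$$

The metric becomes

$$
\begin{aligned}
ds^2={}&e^{2\Phi}\Big[-A\,dt^2+\frac{w^2}A\,dr^2+r^2d\theta^2+r^2\sin^2\theta\Big(d\tilde\varphi-\frac{2J}{\rho^3}dt\Big)^2\Big]\\
&+2N_0^2\sinh(2\Phi)\Big(dt+\frac{wv}A\,dr\Big)^2,
\end{aligned} \tag{3.13}
$$

and $V_t=2N_0e^{-\Phi}$. To first order in $J$, this reproduces the frame dragging $\propto\rho^{-3}$ found in [2].

For $r\ge3$ we have $A=1-2m/r$. By (3.8), the metric is Schwarzschild plus $-(4J\sin^2\theta/r)\,dt\,d\tilde\varphi$, up to terms whose Cartesian components are $O(r^{-3})$. The surface $r=r_\star$, $T=\text{const}$ has metric $e^{2\Phi}r_\star^2d\Omega^2$. Together with (3.6) and (3.12), this proves property 2.

#### Absence of horizons

From (2.2),

$$
g^{\rho\rho}=e^{-2\psi}-e^{2\psi}(\beta^\rho)^2 .
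$$

For $r\le2$ we have $N_0\le4/r$, so (3.6) gives

$$
g^{\rho\rho}=e^{2\Phi}A-2N_0^2\sinh2\Phi=A\,\big[1+O(J^2)\big], \tag{3.14}
$$

uniformly in the profile. For $r\ge2$, (3.8) and (3.12) give $g^{\rho\rho}\ge\frac12-O(J^2)$.

After decreasing $\epsilon$ if necessary, $g^{\rho\rho}>0$ everywhere, that is, $|\beta^\rho|<e^{-2\psi}$. Consider the null curves

$$
\frac{d\mathbf x}{dT}=-\boldsymbol\beta\pm e^{-2\psi}\,\frac{\mathbf x}\rho .
$$

Along them $\pm d\rho/dT$ is positive, and bounded away from zero outside any sphere $r=r_0>0$. They connect every event to infinity, in the future and in the past. This proves property 3.

#### The centre

Suppose $w$ is a smooth function of $r^2$ near $r=0$, with $w(0)>0$. Use Cartesian coordinates built from $(r,\theta,\tilde\varphi)$. The seed metric is smooth in them, since $A$ and $w^2/A=1+O(r^2)$ are smooth functions of $r^2$.

Equation (3.5) now has coefficients that are smooth up to $r=0$. By (3.6), $\Phi$ is $r^6$ times a smooth function of radius and direction. The terms of (3.13) involving $\Phi$ are then $r^4$ times such functions. The frame-dragging terms are smooth, up to $r^2$ times such functions.

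All these terms have bounded second Cartesian derivatives. This proves property 4 and completes the proof of Theorem 2. ∎

#### Compactness, spin and ergoregions

We restore $Q$ and prove the Corollary.

Fix $r_\star$. Choose a smooth profile $w$, constant near the centre, with $\int_0^{r_\star}w^2=(1-2\mathcal C)r_\star$. For $c$ near $\mathcal C$, the formula

$$
w_c^2=1-\frac c{\mathcal C}\,(1-w^2)
$$

defines a profile of the same kind, with $M=c\,r_\star$.

Let $(c,j)$ range over a small closed disc centred at $(\mathcal C,\mathcal J)$, and set $J=jM^2$. For large $Q$, Theorem 2 applies on the whole disc. The map

$$
(c,j)\mapsto\big(m/r_A,\;J/m^2\big)
$$

is continuous, and by property 2 it tends uniformly to the identity as $Q\to\infty$. By Brouwer's theorem it takes the value $(\mathcal C,\mathcal J)$ for every sufficiently large $Q$.

For the second claim, fix $Q\ge r_\star$ and $0<|J|\le\epsilon Q^2$. On the equator of the surface,

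$$
g_{TT}=-g^{\rho\rho}+e^{2\Phi}\,\frac{4J^2r_\star^2}{(Q+r_\star)^6}.
$$

By (3.6) and (3.14) we may assume $e^{2\Phi}\ge\frac12$ and $g^{\rho\rho}\le2A$. The stationary Killing vector is then spacelike there whenever

$$
1-\frac{2M}{r_\star}<\frac{J^2r_\star^2}{(Q+r_\star)^6}.
$$

Since $\epsilon$ is independent of the profile, a sufficiently compact smooth seed satisfies this inequality. ∎

## 4 The singularity of the vector field

The metrics in the Corollary have bounded curvature, but $V_t\simeq2\rho(0)/r$ diverges at the centre. The same is true of the regularised stars of [2]. Can a different interior, perhaps with no spatial symmetry, remove this divergence? At the critical norm it cannot.

**Theorem 3.** *Equations (2.3) and (2.4) have no smooth $T$-independent solution on $\mathbb R^3$ for which $\nabla\times\boldsymbol\beta\to0$ at infinity and $\boldsymbol\beta$ is everywhere transverse to some sphere.*

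*Proof.* The field $\nabla\times\boldsymbol\beta$ has zero divergence and zero curl, so it is harmonic. Since it decays, it vanishes, and $\boldsymbol\beta=\nabla\chi$.

The stationary equations are invariant under $\boldsymbol\beta\to-\boldsymbol\beta$. We may therefore assume that $\boldsymbol\beta$ points outwards on the boundary of a closed ball $B$.

Let $\mathsf H$ be the Hessian of $\chi$. For small $\delta>0$ and any $|\mathbf p|\le\delta$, the function $\chi-\mathbf p\cdot\mathbf x$ attains its minimum over $B$ at an interior point. Thus $\nabla\chi$ maps the set

$$
\Gamma_\delta=\{\mathbf x\in B:\ \mathsf H\ge0,\ |\boldsymbol\beta|\le\delta\}
$$

onto the ball of radius $\delta$. The area formula gives

$$
\tfrac43\pi\delta^3\le\int_{\Gamma_\delta}\det\mathsf H . \tag{4.1}
$$

On the other hand, (2.4) implies

$$
S_2(\mathsf H)=-2(\boldsymbol\beta\cdot\nabla\psi)\operatorname{tr}\mathsf H-3(\boldsymbol\beta\cdot\nabla\psi)^2-e^{-4\psi}|\nabla\psi|^2\le e^{4\psi}|\boldsymbol\beta|^2(\operatorname{tr}\mathsf H)^2,
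$$

by completing the square in $|\nabla\psi|$. On $\Gamma_\delta$ we have $S_2(\mathsf H)\ge0$. Newton's inequality $3\operatorname{tr}\mathsf H\,\det\mathsf H\le S_2(\mathsf H)^2$ then gives

$$
\det\mathsf H\le\tfrac13e^{8\psi}|\boldsymbol\beta|^4(\operatorname{tr}\mathsf H)^3\le C\delta^4 .
$$

This contradicts (4.1) as $\delta\to0$. ∎

To apply the theorem, consider a smooth solution of critical norm on $\mathbb R\times\mathbb R^3$, invariant under the translations $\xi$ of the first factor. Assume that $V\cdot\xi$ has no zeros, which is automatic where $\xi$ is timelike. Suppose that the far region is that of one of our stars, spherical or rotating.

Contracting $V\wedge dV=0$ with $\xi$ shows that $V/(V\cdot\xi)$ is closed, so $T$ is globally defined. The flat metric $\hat h$ is complete because of its form at large distances. Each slice is therefore Euclidean space, and (2.2) holds globally.

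In the far region $\nabla\times\boldsymbol\beta=O(\rho^{-3})$ and $\beta^\rho>0$. Theorem 3 then shows that no such solution exists.

## 5 Outlook

We have reduced the field equations at the critical norm to (2.3) and (2.4), and used the reduction to prove that exact vector stars exist with every compactness below 1/2 and every spin. Several questions remain.

- **Spin at fixed charge.** The solutions are given by a convergent construction rather than in closed form, and we have not computed $\epsilon$. Large $J/m^2$ is reached by taking a large charge, for which the frame dragging at the surface, $2J/(Q+r_\star)^3$, can be slow. The largest spin at fixed charge is unknown.

- **The exterior geometry.** At $x=0$ one has $P_6=-1/(6m+8)$ in (3.7). Restoring $Q$, this gives $\Phi\simeq-3J^2\sin^2\theta/[(6m+8Q)r^3]$, and hence $G_{nn}=2D_ia^i\simeq12J^2/[(3m+4Q)r^5]$. Our exterior is therefore not Kerr. We make no claim of uniqueness, since (3.2) is one equation for two functions.

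- **Magnetic charge and smooth centres.** Theorem 1 forces $V\wedge dV=0$. The magnetic dipole perturbation $\delta V\propto r^{-1}\sin^2\theta\,d\varphi$ of [2] violates the linearisation of this condition in its $t\theta\varphi$ component. Any nonlinear completion of it must leave the critical norm. So must a fully smooth stationary star of the kind considered in section 4.

- **Stability.** We have proved existence only. Ergoregions without horizons are associated with instabilities [15], and instabilities have been reported for the black holes of this theory [16].

## References

[1] V. Cardoso and P. Pani, Living Rev. Rel. 22 (2019) 4, arXiv:1904.05363.

[2] G. Tasinato, *Ultracompact vector stars*, Phys. Rev. D 106 (2022) 044022, arXiv:2205.05311.

[3] J. Chagoya, G. Niz and G. Tasinato, *Black holes and Abelian symmetry breaking*, arXiv:1602.08697.

[4] M. Minamitsuji, *Solutions in the generalized Proca theory with the nonminimal coupling to the Einstein tensor*, arXiv:1607.06278.

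[5] J. Zhu and H. Li, *Full classification of static spherical vacuum solutions to bumblebee gravity with general VEVs*, arXiv:2511.03231. See also arXiv:2604.09464.

[6] A. Cisterna, M. Hassaine, J. Oliva and M. Rinaldi, Phys. Rev. D 94 (2016) 104039, arXiv:1609.03430.

[7] P. G. S. Fernandes, *Exact analytic rotating black-hole solutions with primary hair*, arXiv:2601.21163.

[8] F. Filippini and G. Tasinato, arXiv:1709.02147.

[9] H. Ovcharenko, arXiv:2601.16037.

[10] M. Guo and Z.-Y. Fan, *Axial obstructions to rotating bumblebee vacuum solutions*, arXiv:2607.17223.

[11] P. Hořava, *Quantum gravity at a Lifshitz point*, arXiv:0901.3775.

[12] J. Corvino, Commun. Math. Phys. 214 (2000) 137.

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, section 9.1.

[14] P. S. Florides, Proc. R. Soc. Lond. A 337 (1974) 529.

[15] J. L. Friedman, Commun. Math. Phys. 63 (1978) 243.

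[16] R. Kase, M. Minamitsuji, S. Tsujikawa and Y.-L. Zhang, arXiv:1801.01787.
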